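\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\dfs}{\textsf{DFS}}
\newcommand{\batch}{\textsf{BatchInsert}}
\newcommand{\open}{\textsf{Open}}
\newcommand{\pa}{\mathit{par}}
\newcommand{\pth}{\mathit{path}}
\newcommand{\last}{\mathit{last}}

\title{DFS Trees under Batch Insertions\\ in Optimal Time and $\tilde O(n)$ Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider preprocessing an undirected graph with $n$ vertices and $m$ edges so that a depth first search (DFS) tree can be reported quickly after vertices and edges are added. We prove:
\begin{quote}
In $O(m+n)$ expected time one can build a data structure of size $O(\min\{m+n,\ n\log^8 n\})$ which, without access to the graph, reports a DFS tree after any batch of $k$ insertions in $O(n+k)$ worst case time. Its answers are always correct.
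\end{quote}
Both time bounds are optimal, and the size is optimal up to a polylogarithmic factor. The previous structure with this reporting time, due to Chen, Duan, Wang, Zhang and Zhang, has size and preprocessing time $O(\min\{m\log n,n^2\})$. A deterministic version of ours has size and preprocessing time $O(m+n)$, and maintains a DFS tree online in $O(n)$ worst case time per insertion.

We use the rerooting framework of Baswana et al. The saving in space comes from a specially constructed initial tree, built from cycle separators of a random subgraph, for which rerooting needs only $\tilde O(n)$ of the edges.
\end{abstract}

\section{Introduction}

A DFS tree of an undirected graph is a rooted spanning tree in which the endpoints of every edge of the graph are an ancestor and a descendant. This property underlies many linear time graph algorithms~\cite{Tar}. It is also fragile: one new edge may force a large subtree to be rerooted, and the rerooted subtree may need many edges that were not tree edges before.

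For this reason, the fast data structures for updating a DFS tree use at least as much space as the graph itself. They keep a search structure on its edges, and the fastest of them take superlinear time to build it. {\bf\em Can a DFS tree be reported in optimal time after linear preprocessing, and can this be done in space close to the size of the tree?} We show that both are possible at once.

\subsection{Previous works on dynamic DFS}

Baswana and Khan~\cite{BK} maintain a DFS tree under edge insertions in $O(n^2)$ total time. The first $o(m)$ worst case bounds are due to Baswana, Chaudhury, Choudhary and Khan~\cite{BCCK}, who handle an insertion in $O(n\log^3 n)$ time. Nakamura and Sadakane~\cite{NS} reduced this to $O(n\log n)$ with $O(m)$ words of space.

Chen, Duan, Wang, Zhang and Zhang~\cite{CDWZZ} reached $O(n)$ time per insertion. Their main theorem gives a structure of size and preprocessing time $O(\min\{m\log n,n^2\})$ that handles a batch of $k$ insertions in $O(n+k)$ time. Baswana, Gupta and Tulsyan~\cite{BGT} later obtained size and preprocessing time $O(m+n)$. Their structure also supports deletions, but its bound for a batch of insertions is $O(n\log^2 n+k)$.

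The closest result on space is the recent single-pass streaming algorithm of Cheung, Tsai and Yen~\cite{CTY}. It removes ladder subgraphs, found by exhaustive search, and retains $O(n^{3/2})$ edges. Used for our problem, it gives size $O(n^{3/2})$ and reporting time $O(n^{3/2}+k)$.

\subsection{Our results}

An insertion adds an edge or an isolated vertex, so a vertex that arrives with $j$ edges counts as $j+1$ insertions. We write $G+U$ for the graph $G$ after a set $U$ of insertions. Sizes are measured in words.

\begin{theorem}\label{thm:main}
Let $G$ be an undirected graph with $n$ vertices and $m$ edges. One can build
\begin{enumerate}[(a)]
\item deterministically in $O(m+n)$ time, a data structure of size $O(m+n)$;
\item in $O(m+n)$ expected time, a data structure of size $O(\min\{m+n,\ n\log^8 n\})$.
\end{enumerate}
Given any set $U$ of $k$ insertions, either structure reports a DFS tree of $G+U$ deterministically in $O(n+k)$ time, without access to $G$.
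\end{theorem}

In (b), the size bound and the guarantee for all $U$ hold for every outcome of the random choices. The two time bounds are those of reading the input and writing the output. Size $\Omega(n)$ is necessary, since the answer for $U=\emptyset$ determines $G$ when $G$ is one of the $n^{n-2}$ labelled trees. We do not know whether size $O(n)$ is achievable, or whether (b) can be made deterministic.

\begin{corollary}[\textbf{Incremental DFS tree}]\label{cor:online}
After $O(m+n)$ preprocessing time, a DFS tree can be maintained deterministically under online insertions, in $O(n)$ worst case time per insertion and in space linear in the size of the current graph.
\end{corollary}

The online algorithm keeps the whole graph for periodic rebuilding. The $\tilde O(n)$ size bound is claimed only for the structure of Theorem~\ref{thm:main}(b), once it has been built.

\subsection{Organization of the Paper}

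Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:batch} presents the batch algorithm. It modifies the rerooting procedure of~\cite{BCCK,CDWZZ} so that certain paths of the tree, called sticks, are traversed in a predictable order, which makes many of their edges unnecessary. Section~\ref{sec:query} answers the edge queries of this algorithm after linear preprocessing, and proves Theorem~\ref{thm:main}(a) and Corollary~\ref{cor:online}. Section~\ref{sec:build} constructs a tree whose sticks make all but $\tilde O(n)$ edges unnecessary, and proves Theorem~\ref{thm:main}(b).

\section{Preliminaries}\label{sec:prelim}

Graphs are simple, logarithms are binary, and the model is the word RAM with words of logarithmic length. A DFS tree of a disconnected graph means a forest with one DFS tree per component. For a DFS tree $T$ we use the following notation.
\begin{itemize}
\item $\pa(x)$, $T(x)$ and $\pth(x,y)$ are the parent of $x$, the subtree of $x$, and the tree path between $x$ and $y$.
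\item $y$ is \emph{above} $x$, and $x$ is \emph{below} $y$, if $y$ is a proper ancestor of $x$. Two such vertices are \emph{comparable}. A \emph{vertical path} goes from a vertex to one of its descendants, possibly itself.
\item $T^*$ is the tree being reported, and $\pa^*$ is its parent function.
\end{itemize}

We often use the fact that a vertex of a graph has at most three neighbours on any shortest path of that graph. We also need two standard tools.

\begin{lemma}[White path theorem~\cite{CLRS}]\label{lem:white}
In a depth first search, $x$ becomes a descendant of $y$ if, when $y$ is discovered, some path leads from $y$ to $x$ through undiscovered vertices.
\end{lemma}

\begin{lemma}[Fractional cascading~\cite{CG}; see \cite{BGT} for this form]\label{lem:fc}
Sorted arrays $A_1,\dots,A_t$ of total length $m$ can be preprocessed in $O(m+t)$ time and space so that, given a key and $i\le j$, the successors of the key in $A_i,\dots,A_j$ are found in $O(j-i+\log(m+2))$ time.
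\end{lemma}

\section{Handling batch insertions}\label{sec:batch}

\subsection{Sticks and redundant edges}

Let $T$ be a DFS tree of $G$. A \emph{stick} is a vertical path $Z$ together with the following data.
\begin{itemize}
\item Some vertices $a_0,\dots,a_q$ of $Z$, listed from the top, are its \emph{anchors}. The top of $Z$ is $a_0$ and the bottom is $a_q$.
\item Its \emph{tail} is a vertical path that starts at a child of $a_q$.
\item Each anchor $a$ has a designated neighbour $w(a)$ on the tail. We call $(a,w(a))$ a \emph{jump edge}.
\end{itemize}
Throughout this section we are given a family of sticks, possibly empty, in which all sticks and tails are pairwise disjoint.

The \emph{blocks} of $Z$ are the paths $\pth(a_{i-1},a_i)\setminus\{a_{i-1}\}$ for $1\le i\le q$. The \emph{cost} of a block is the sum, over its non-anchor vertices $g$, of $\log n$ plus the number of neighbours of $g$ below $g$. Each stick has a threshold $\theta_Z$, and we require
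\begin{equation}\label{eq:theta}
\sum_Z\theta_Z\le n .
\end{equation}
A block of $Z$ is \emph{light} if its cost is at most $\theta_Z$. A \emph{section} is the union of a maximal run of consecutive light blocks of one stick.

For a vertex $x$ and a section $\sigma$, consider the edges from $x$ to the anchors of $\sigma$ above $x$. We call these edges \emph{redundant}, except for the one with the highest anchor, the one with the lowest anchor, and any tree or jump edges. Let $H$ be $G$ without its redundant edges. Then $T$ is a DFS tree of $H$. The algorithm uses only $H$, $T$ and the sticks.

The reason two edges suffice is that each section will be traversed outwards from one point. The same principle is used for the rails of a ladder in~\cite{CTY}. Here a detour through the tail takes the place of the ladder.

\subsection{The algorithm}

Each vertex $x$ has a list $L(x)$. To \emph{list} an edge is to add each endpoint to the list of the other. Initially all vertices of $G$ are \emph{intact}; inserted vertices never are. The non-intact vertices of $T$ will always be closed under taking ancestors, and a visited vertex is never intact.

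\medskip
\begin{algorithm}[H]
\caption{$\batch(U)$}
Mark the vertices of $G$ intact, mark all vertices unvisited, and empty all lists\;
List every edge of $T$ and every edge of $U$\;
\For{each vertex $r$ of $G+U$}{\lIf{$r$ is unvisited}{make $r$ a root of $T^*$ and call $\dfs(r)$}}
\end{algorithm}

\begin{algorithm}[H]
\caption{$\dfs(v)$}
Let $\Pi$ be the path $\open(v)$ if $v$ is intact, and the one-vertex path $(v)$ otherwise\;
Visit the vertices of $\Pi$ in order, making each the $T^*$-parent of the next\;
\For{each $y\in\Pi$, from last to first, and each $x\in L(y)$}{
\lIf{$x$ is unvisited}{set $\pa^*(x)=y$ and call $\dfs(x)$}}
\end{algorithm}
\medskip

We now define $\open(v)$. Let $u$ be the highest intact ancestor of $v$, so all of $T(u)$ is intact. Call $\pth(u,v)$ the \emph{spine}. For each stick that meets the spine, consider the lowest spine vertex $p$ on it. We call $p$ a \emph{trigger} if it lies in a light block and is not the bottom of the stick.

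For a trigger $p$, let $a$ be the nearest anchor above $p$. The \emph{rib} of $p$ is $\pth(p,w(a))\setminus\{p\}$. It consists of the rest of the stick and a prefix of the tail, and it avoids the spine. The \emph{gap} of $p$ consists of the spine vertices strictly between $a$ and $p$, and contains no anchor.

Let $X$ be the union of the spine and the ribs. The components of $T(u)\setminus X$ are subtrees $T(c)$, which we call \emph{hanging}. For a hanging subtree, $Q(c,u)$ denotes an edge of $H$ between $T(c)$ and $\pth(u,\pa(c))$ whose upper endpoint is as high as possible. The tree edge $(\pa(c),c)$ shows that it exists.

\medskip
\begin{algorithm}[H]
\caption{$\open(v)$}
Form $\Pi$ by climbing the spine from $v$ towards $u$. At a trigger $p$, descend its rib to $w(a)$. Then, if $a$ is on the spine, take the jump edge to $a$ and resume climbing; otherwise end $\Pi$\;
List the jump edges used by $\Pi$\;
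List $Q(c,u)$ for every hanging subtree $T(c)$\;
For every gap vertex $g$, list all edges of $H$ from $g$ to vertices below it and, if $g\ne u$, the edge of $H$ to its highest neighbour in $T(u)$\;
Mark $X$ non-intact and return $\Pi$\;
\end{algorithm}
\medskip

Thus $\Pi$ is a path of $H$ whose vertex set is $X$ without the gaps, and its spine vertices appear from bottom to top. If there are no sticks, $\Pi$ is the reversed spine, as in~\cite{BCCK,CDWZZ}.

\begin{lemma}\label{lem:H}
$T^*$ is a DFS tree of $H+U$.
\end{lemma}
\begin{proof}
An edge listed by \open{} has two endpoints that were intact when the call began. So $L(y)$ is complete by the time $y$ is visited. The run is therefore an ordinary depth first search of the graph of all edges ever listed, and the endpoints of listed edges are comparable in $T^*$.

Let $(y,x)$ be an edge of $H$ that is never listed, with $y$ above $x$ in $T$. Consider the call of \open{} in which $y\in X$. By line 4, $y$ is not in a gap, so $y\in\Pi$. If $x\in\Pi$ we are done. Otherwise let $B$ be the hanging subtree containing $x$, or let $B=\{x\}$ if $x$ is in a gap. The set $B$ is unvisited and connected by listed edges. By Lemma~\ref{lem:white}, it suffices to reach $B$ from $y$ along listed edges, through vertices that are unvisited when $y$ is visited.

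Suppose $y$ is on a rib. Then $B$ hangs from $y$ or from a later vertex of this rib. We follow $\Pi$ and then a tree edge.

Suppose $y$ is on the spine. Line 3 or 4 lists an edge from $B$ to a spine vertex $y'$ at or above $y$. If $y'\in\Pi$, we follow $\Pi$ from $y$ to $y'$. Otherwise $y'$ is in the gap of a trigger $p$. Since $y$ is below $y'$ and outside this gap, $p$ is at or above $y$. We follow $\Pi$ to $p$ and then climb the gap to $y'$ along tree edges.
\end{proof}

\begin{lemma}\label{lem:outward}
Let $y_1,y,y_2$ be anchors of one section, in this order from the top. In $T^*$, the vertex $y$ is an ancestor of $y_1$ or of $y_2$.
\end{lemma}
\begin{proof}
Let $\sigma$ be the section and $Z$ its stick. Consider the first call of \open{} in which $X$ meets $\sigma$. All of $\sigma$ is intact when it begins, so $\sigma\subseteq T(u)$. Ribs of other sticks avoid $Z$, so the spine meets $Z$. Let $p$ be the lowest spine vertex on $Z$.

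If $p$ is a trigger, $\Pi$ visits the anchors of $\sigma$ at or below $p$ from top to bottom, and then those above $p$ from bottom to top. If $p$ is not a trigger, $Z$ has no rib, so the spine itself meets $\sigma$. Also $p$ is the bottom of $Z$ or lies in no light block. Hence all of $\sigma$ is on the spine, and $\Pi$ visits its anchors from bottom to top. In both cases $y_1$ or $y_2$ comes after $y$ on $\Pi$.
\end{proof}

\begin{theorem}\label{thm:correct}
\batch{} reports a DFS tree of $G+U$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:H} we need only check a redundant edge $(y,x)$, with $y$ above $x$. By definition $H$ has edges $(y_1,x)$ and $(y_2,x)$ with $y_1,y,y_2$ as in Lemma~\ref{lem:outward}. So in $T^*$ the vertex $y$ is an ancestor of some $y_i$, and $x$ is comparable with $y_i$. If $x$ is a descendant of $y_i$, it is a descendant of $y$. Otherwise $x$ and $y$ are both ancestors of $y_i$, and again they are comparable.
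\end{proof}

The running time rests on the next lemma, which is proved in Section~\ref{sec:query}.

\begin{lemma}\label{lem:query}
There is a data structure, built deterministically in $O(n+|E(H)|)$ time and space, that answers all queries $Q(c,u)$ of one run of \batch{} in $O(n)$ total time.
\end{lemma}

\begin{theorem}\label{thm:batch}
Given $H$, $T$ and the sticks with their light blocks, one can build in $O(n+|E(H)|)$ time a structure of that size which reports a DFS tree of $G+U$ in $O(n+|U|)$ time.
\end{theorem}
\begin{proof}
We store $H$ with adjacency lists radix sorted by preorder in $T$, together with $T$, the sticks and the structure of Lemma~\ref{lem:query}. A call of \open{} finds $X$ and $\Pi$ in $O(|X|)$ time by following parent pointers. The sets $X$ are disjoint, and each vertex is the root of a hanging subtree at most once. So everything in \open{} except line 4 takes $O(n)$ time in total.

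A gap on a stick $Z$ lies within the non-anchor vertices of one light block. With one binary search per vertex, line 4 handles it in $O(\theta_Z)$ time. After a trigger on $Z$, the bottom of $Z$ is non-intact, and hence so is all of $Z$. Each stick therefore yields at most one gap, and line 4 takes $O(n)$ total time by~\eqref{eq:theta}. The lists have total length $O(n+|U|)$, and each is scanned once.
\end{proof}

\section{Dealing with queries in \batch}\label{sec:query}

We prove Lemma~\ref{lem:query}. As in~\cite{CDWZZ}, short queries are treated separately and the others are bundled by fractional cascading. We avoid their two-dimensional range structure by a halving argument on heavy paths, a decomposition that~\cite{BGT} also uses for rerooting.

Identify the vertices with their numbers in a preorder of $T$ in which a child with the largest subtree always comes last. Then $T(x)$ is an interval $[x,\last(x)]$. The answer to $Q(c,u)$ is an edge $(y,x)$ of $H$ with $x\in T(c)$ and $u\le y<x$ for which $y$ is smallest.

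In a call of \open, the hanging subtree containing $\last(u)$, if there is one, is \emph{main}. The others are \emph{side} subtrees. A side subtree lies in the subtree of a child that is not last, so it has at most $|T(u)|/2$ vertices. Let $I$ be $T(u)$ without the main subtree. This is an interval starting at $u$. Put $s=\lceil(\log n)/2\rceil$. The call is \emph{narrow} if $|I|\le s$, and \emph{wide} otherwise.

\subsection*{Data structure}
\begin{enumerate}[(i)]
\item For each vertex, its largest neighbour.
\item For each vertex $y$, the bit mask $F_y$ of those $j\in[1,s]$ for which $y+j$ is adjacent to $y$.
\item For each vertex $c$, the bit mask $B_c$ of those $j\in[1,s]$ for which $y=c-j$ has a neighbour $x\in T(c)$ with $x-y\le s$.
\item The structure of Lemma~\ref{lem:fc} on arrays $A_1,\dots,A_n$, where $A_x$ holds the edges $(y,x)$ with $y<x$, sorted by $y$.
\item The same structure on $\lceil n/s\rceil$ arrays, each obtained by merging a group of $s$ consecutive arrays $A_x$.
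\end{enumerate}

\subsection*{Preprocessing time}
All arrays are obtained by radix sort. The mask $B_c$ is the union of the bits given by the edges of $c$ and the masks of its children $c'$, shifted down by $c'-c$. A table of size $O(2^s)=O(\sqrt n)$ gives the highest bit of a mask. Time and space are $O(n+|E(H)|)$.

\subsection*{Query algorithm and total running time}
\begin{enumerate}[(1)]
\item \emph{The main subtree $T(c)=[c,\last(u)]$.} A vertex of $\pth(u,\pa(c))$ has no neighbour larger than $\last(u)$. So it is adjacent to $T(c)$ exactly when its largest neighbour is at least $c$. We scan this path from $u$, in $O(|X|)$ time.
\item \emph{A side subtree $T(c)$ in a narrow call.} Both endpoints of the answer lie in $I$. The upper one is $y=c-\max\{j\in B_c: j\le c-u\}$. The lower one is given by any bit of $F_y$ in $[c-y,\last(c)-y]$. This takes $O(1)$ time.
\item \emph{Side subtrees in a wide call.} Call a side subtree \emph{large} if it has more than $s$ vertices. A large $T(c)$ consists of consecutive groups and at most two intervals shorter than $s$. Searching for $u$ in (v) and (iv) and taking the minimum answers $Q(c,u)$ in $O(|T(c)|/s+s)$ time.

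If there are $b$ large side subtrees, the remainder $I'$ of $I$ consists of at most $b+1$ intervals. Searching these in (iv) answers all the other side queries in $O(|I'|+(b+1)s)$ time.
\end{enumerate}

Cases (1) and (2) take $O(n)$ time over the run. For (3), note that if one side subtree of the run properly contains another, it is at least twice as large. So the side subtrees with sizes in $(2^j,2^{j+1}]$ are pairwise disjoint. It follows that there are $O(n/s)$ large side subtrees, of total size $O(n\log n)$, and they cost $O(n)$ in total.

After a wide call, each vertex of $I'$ is non-intact or lies in a maximal intact subtree with at most $s$ vertices. It never takes part in a wide call again, so $\sum|I'|\le n$. Finally, every wide call has $b\ge1$ or $|I'|>s$, so the terms $(b+1)s$ also sum to $O(n)$. This proves Lemma~\ref{lem:query}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
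Apply Theorem~\ref{thm:batch} to any DFS tree, with no sticks and $H=G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:online}]
We use the overlapped rebuilding of~\cite{BCCK}. An epoch that starts with $n_i$ vertices lasts for $n_i$ insertions. During the epoch we build the structure of Theorem~\ref{thm:main}(a) for the graph at its start. This takes $O(n_i^2)$ steps, or $O(n_i)$ per insertion. Meanwhile, trees are reported by the structure built in the previous epoch, or in preprocessing. That structure is at most $2n$ insertions out of date.
\end{proof}

\section{Constructing the sticks}\label{sec:build}

We want a DFS tree in which most edges go down from anchors, and each vertex is adjacent to few sections. A tail must be adjacent to every anchor of its stick and yet have few edges itself. Both sticks and tails will be cut out of cycles.

\subsection{Joining paths into a cycle}

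Let $C$ be a connected graph with $N\ge2$ vertices, $M$ edges and maximum degree at most $D$. Give each vertex $v$ the \emph{weight} $\deg_C(v)+2M/N$, so that the total weight is $4M$. A subgraph is \emph{small} if its vertices weigh at most $2M$. A small subgraph with $N'$ vertices and $M'$ edges satisfies $M'/M+N'/N\le1$, and hence
\begin{equation}\label{eq:small}
N'M'\le NM/4 .
\end{equation}
A \emph{ring} is a cycle, a single edge, a single vertex, or the empty graph.

The next lemma follows the method of trimming and merging paths used for path and cycle separators by Aggarwal and Anderson~\cite{AA} and Kao~\cite{Kao}. We also need to bound the number of edges at the added vertices.

\begin{lemma}\label{lem:ring}
Let $F$ be an induced subgraph of $C$, and let $W$ be the vertex set of $t$ given disjoint paths in $F$. In $O(M\log N)$ time one can find a ring $R$ in $F$ such that
\begin{enumerate}[(i)]
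\item every vertex of $W\setminus R$ lies in a small component of $F-R$;
\item only $O(N\log N+tD)$ edges of $F-W$ have an endpoint in $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
We maintain a family of disjoint paths, starting with the given one. A vertex of $F$ is \emph{free} if it is on no current path, and \emph{fresh} if it has never been on a path. The invariant is that each free vertex of $W$ lies in a small component of the graph induced by the free vertices. There are two operations.

To \emph{trim} a path at one end with threshold $\tau\le 2M$, repeatedly free its end vertex, as long as the free component that this vertex would then belong to weighs at most $\tau$. The successive components are nested. So a single search, resumed after each step and abandoned when its weight exceeds $\tau$, does this in $O(\tau+1)$ time.

To \emph{link} two ends is to join them by a path with free interior. The \emph{price} of a link is the number of edges that touch its interior and whose endpoints were both fresh just before it was made. Both operations preserve the invariant. Every edge counted in (ii) is included in the price of the first link that uses one of its endpoints. It therefore suffices to reach a ring at total price $O(N\log N+tD)$.

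\emph{A round.} Suppose there are $j\ge2$ paths, and let $\tau=4M/(\lfloor j/2\rfloor+1)$. We handle these paths in turn, and keep a collection of disjoint stored \emph{regions}, initially empty. Trim the current path at one end with threshold $\tau$. If anything remains, start a breadth first search through the free vertices from the new end $e$. Its region is the set of vertices discovered so far, including $e$. Stop as soon as one of the following happens.
\begin{itemize}
\item The region weighs more than $\tau$. Then store it with its search tree.
\item The search meets a vertex of a stored region. Then link the two corresponding paths along the two search trees, and discard both regions.
\end{itemize}
One of these must happen, because $e$ could not be trimmed. A link uses no vertex of any other stored region. At most $\lfloor j/2\rfloor$ regions remain stored at the end, as they are disjoint and each weighs more than $\tau$. All the other paths have vanished or been linked in pairs. So at most $3j/4$ paths are left. The round takes $O(j(\tau+1))=O(M)$ time.

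Each vertex weighs at least $2M/N$, so a region has at most $4N/j+1$ vertices. The part of a link inside a region $B$ is a shortest path of the graph in which $B$ was grown. All its vertices except the last two were completely scanned, so their fresh neighbours lie in $B$. This part therefore contributes at most $3|B|+2D$ to the price. The round has total price $O(N+jD)$. Since $j$ falls geometrically, all rounds together take $O(M\log N)$ time and have price $O(N\log N+tD)$.

\emph{Closing the ring.} If a path remains, trim it at both ends with threshold $2M$. If at most two vertices are left, they form a ring. Otherwise, freeing either end alone would put it in a component of weight more than $2M$. These two components share a free vertex. So we can close the cycle by a shortest path in the free graph between the neighbourhoods of the two ends. Its price is at most $3N$.
\end{proof}

\subsection{Finding one stick}

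For a connected graph $C$ with $2\le N\le n$ vertices and $M$ edges, let $D$ now be the least power of two that is at least its maximum degree. Let $Y$ be the set of vertices of degree more than $D/2$. Let $E_Y$ be the set of edges with an endpoint in $Y$, and put $K=|E_Y|$. Then $K\ge|Y|D/4$. Primed letters denote the same parameters for a graph $C'$. We assume that $n$ exceeds a suitable constant.

\begin{lemma}\label{lem:split}
Given $C$ and a vertex $r$, one can find in $O(M\log n)$ expected time a path $\Pi$ starting at $r$ and a set $P$ of \emph{paid} vertices with the following properties.
\begin{enumerate}[(i)]
\item Viewed as a vertical path, $\Pi$ carries at most one stick with its tail. The set $P$ contains every non-anchor vertex of $\Pi$, and no anchor.
\item Only $O(N\log n)$ edges of $C$ have an endpoint in $P$.
\item Each component $C'$ of $C-\Pi-P$ that has an edge satisfies $N'M'\le NM/4$, or $D'\le D/2$, or $K'\le\frac{15}{16}K$.
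\end{enumerate}
\end{lemma}
\begin{proof}
If $K\le96N$, take $\Pi=(r)$, no stick, and $P=Y\cup\{r\}$. Then $D'\le D/2$. Otherwise put
\[
d=\frac{K}{96N}>1,\qquad \delta=\frac{K}{96|Y|},\qquad\text{so that}\qquad \frac N\delta=\frac{|Y|}{d}=O(N/D).
\]

\emph{Step 1: two candidate tails.} Let $F_1=C$. For $i=1,2$, choose a set $S_i$ of $O((N/D)\log n)$ vertices of $F_i$ as follows. It must contain a neighbour of every vertex of $F_i$ that has, within $F_i$, at least $\delta$ neighbours or at least $d$ neighbours in $Y$. To find it, sample every vertex of $F_i$ with probability $\min\{1,3\ln n/\delta\}$, and in addition those in $Y$ with probability $\min\{1,3\ln n/d\}$. A given requirement fails with probability at most $n^{-3}$. By Markov's inequality for the size, an expected constant number of trials suffices.

Apply Lemma~\ref{lem:ring} in $F_i$ to the one-vertex paths of $S_i$. Call the resulting ring $R_i$, and put $F_{i+1}=F_i-R_i$. Since $|S_i|D=O(N\log n)$, only $O(N\log n)$ edges of $C$ touch $R_1\cup R_2$. Call a vertex of $F_3$ \emph{covered} if it has neighbours in both $R_1$ and $R_2$.

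\emph{Step 2: a reserve.} Declare each vertex of $C$ \emph{eligible} independently with probability $1/2$. Repeat until
\begin{enumerate}[(E1)]
\item at least $K/8$ edges of $E_Y$ have two eligible endpoints, and
\item every vertex of degree more than $24\log n$ has at least a quarter of its neighbours ineligible.
\end{enumerate}
By Markov's inequality (E1) holds with probability at least $1/7$. By Hoeffding's inequality (E2) fails with probability at most $n^{-2}$.

\emph{Step 3: the ring of anchors.} Let $J$ be the graph of those edges of $E_Y$ whose endpoints are both covered and eligible, and let $\ell=2\lceil d\rceil\le4d$. Run a depth first search of $J$. Whenever the stack has $\ell$ vertices, remove them as one path and restart at an unvisited vertex. Let $W$ be the union of the removed paths. Each of them has at least $d$ vertices of $Y$, so there are $O(N/D)$ of them. When a vertex is popped, each of its neighbours is already popped, already removed, or on the stack. Hence $J-W$ has at most $\ell N\le4K/96$ edges.

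Apply Lemma~\ref{lem:ring} in $F_3$ to these paths, obtaining a ring $R_3$. The anchors are the vertices of $R_3\cap W$. They are all covered.

\emph{Step 4: the path.} If there are no anchors, let $\Pi=(r)$. Otherwise begin $\Pi$ with a shortest path from $r$ to $R_1\cup R_2\cup R_3$. If it ends in $R_1$ or $R_2$, continue along that ring to the first vertex adjacent to an anchor, and step to this anchor. Now $\Pi$ has just entered $R_3$, and it has avoided one of $R_1,R_2$. Continue around $R_3$ up to the last anchor, step to the avoided ring, and traverse all of that ring.

The stick runs from the first anchor to the last, and the traversal of the avoided ring is its tail. In either case let $P$ be $\Pi\cup R_1\cup R_2\cup R_3$ without the anchors. This gives (i). Apart from Lemma~\ref{lem:ring}, each step takes $O(M)$ expected time.

\emph{Proof of (ii).} The initial shortest path touches at most $3N$ edges, and $R_1,R_2$ were treated in Step 1. By (E2), the degrees of the vertices in $R_3\setminus W$ sum to at most $24N\log n$ plus four times the number of their incidences with ineligible neighbours. An ineligible vertex is outside $W$. So each such incidence is an edge that touches $R_1\cup R_2$, or an edge of $F_3-W$ that touches $R_3$. There are $O(N\log n)$ edges of either kind.

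\emph{Proof of (iii).} If $C'$ is small, apply~\eqref{eq:small}. Otherwise, for each $i$, the component of $F_i-R_i$ containing $C'$ is not small. By Lemma~\ref{lem:ring}(i), $C'$ avoids $W$, and for $i=1,2$ every vertex of $S_i$ with a neighbour in $C'$ lies in $R_i$. Consequently an uncovered vertex of $C'$ has, within $C'$, fewer than $\delta$ neighbours and fewer than $d$ neighbours in $Y$.

Now count the edges of $E_Y$ inside $C'$. At most $\delta|Y|+dN=2K/96$ have an uncovered endpoint. At most $7K/8$ have an ineligible endpoint. The rest belong to $J-W$. The total is at most
\[
\Bigl(\frac2{96}+\frac78+\frac4{96}\Bigr)K=\frac{15}{16}K .
\]
Either $D'\le D/2$, or $D'=D$. In the second case $Y'\subseteq Y$, so this total bounds $K'$.
\end{proof}

\subsection{Building the tree in linear time}

Applying Lemma~\ref{lem:split} recursively to $G$ itself would take $O(m\log^3n)$ time. We apply it to a random subgraph instead, and show that few edges of $G$ fit the result badly. This use of sampling is in the spirit of Karger, Klein and Tarjan~\cite{KKT}.

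Let $G_0$ contain each edge of $G$ independently with probability $\rho=\Theta(1/\log^3n)$, a power of two. We run a depth first search of the \emph{whole} graph $G$, and keep the unvisited vertices partitioned into \emph{cells}. Initially the cells are the components of $G_0$.

Suppose the search reaches a vertex $r$ whose cell $C$ has at least two vertices. We apply Lemma~\ref{lem:split} to $G_0[C]$ and $r$, and let the search walk along $\Pi$ before it continues as usual. The cell $C$ is replaced by the components of $G_0[C]-\Pi-P$ and by one singleton for each vertex of $P\setminus\Pi$. The outcome is a DFS tree $T$ of $G$ with disjoint sticks and tails.

Along a chain of nested non-singleton cells, $NM$ and $D$ never increase, and $K$ does not increase while $D$ stays fixed. By Lemma~\ref{lem:split}(iii), such a chain has length at most some fixed $\Lambda=O(\log^2n)$. Summing over the cells to which the lemma is applied gives
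\begin{equation}\label{eq:sum}
\sum N\le\Lambda n,\qquad \sum M\le\Lambda|E(G_0)| .
\end{equation}
Let $C_Z$ be the cell that produced the stick $Z$, and set $\theta_Z=|C_Z|/\Lambda$. Then~\eqref{eq:theta} holds, and the graph $H$ of Section~\ref{sec:batch} is defined.

Call an edge of $G$ \emph{regular} if its endpoint visited first is an anchor of some stick $Z$ and its other endpoint lies in $C_Z$. Call it \emph{exceptional} otherwise.

\begin{lemma}\label{lem:exceptional}
With probability at least $1-n^{-n}$, the graph $G$ has $O(n\log^6n)$ exceptional edges.
\end{lemma}
\begin{proof}
The endpoints of an edge of $G_0$ stay in a common cell until, in some application of Lemma~\ref{lem:split}, one of them lies in $\Pi\cup P$. If neither is paid in that application, the one visited first is an anchor and the edge is regular. By Lemma~\ref{lem:split}(ii) and~\eqref{eq:sum}, $G_0$ therefore always has $O(n\log^3n)$ exceptional edges.

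Which edges are exceptional is determined by a \emph{pattern}: the visiting order, the set of anchors, and the set $C_Z$ belonging to each anchor. Any two cells are nested or disjoint, so all of them are intervals in some order of the vertices. Hence there are at most $(n!)^2\,2^n\,n^{2n}\le n^{5n}$ possible patterns.

Fix a pattern for which $G$ has $f\ge48n\log n/\rho$ exceptional edges. By the Chernoff bound, $G_0$ contains fewer than $\rho f/2$ of them with probability at most $e^{-\rho f/8}\le n^{-6n}$. With probability at least $1-n^{-n}$ this happens for no pattern. The pattern actually produced then has $f=O(n\log^3n/\rho)$.
\end{proof}

\begin{lemma}\label{lem:size}
If $G$ has $f$ exceptional edges, then $|E(H)|=O(\Lambda(f+n\log n))$.
\end{lemma}
\begin{proof}
Every edge going down from a non-anchor is exceptional, so all blocks together cost at most $f+n\log n$. Let $\beta_Z$ be the number of blocks of $Z$ that are not light. Each of them costs more than $|C_Z|/\Lambda$, so
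\[
\sum_Z\beta_Z|C_Z|\le\Lambda(f+n\log n).
\]
The stick $Z$ has at most $\beta_Z+1$ sections, and $\beta_Z+1$ anchors outside its sections. Apart from tree and jump edges, a vertex of $C_Z$ thus keeps at most $3(\beta_Z+1)$ edges going up to anchors of $Z$. There are at most $2n$ tree and jump edges. By~\eqref{eq:sum},
\[
|E(H)|\le 2n+f+3\sum_Z(\beta_Z+1)|C_Z|=O(\Lambda(f+n\log n)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
If $m\le n\log^8n$, use part (a). Otherwise construct $T$ and its sticks as above. Sampling and searching $G$ take $O(m)$ time. By~\eqref{eq:sum}, the work on the cells takes $O((\rho m+n)\Lambda\log n)=O(m)$ expected time.

The block costs and the sections are computed in $O(m)$ time. After a radix sort by preorder, the neighbours above a vertex that lie in one section are consecutive in its adjacency list. So one scan yields $H$.

By Lemmas~\ref{lem:exceptional} and~\ref{lem:size}, $H$ has $O(n\log^8n)$ edges with probability at least $1-n^{-n}$. If it exceeds this bound, we start again. Finally we discard $G$ and apply Theorem~\ref{thm:batch}.
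\end{proof}

\end{document}
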